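# Sharp Error Exponents for One-way Matching of Low Rank Datasets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two datasets are noisy copies of one low rank matrix, with their rows in different orders. Linear assignment on projected data is known to recover the correspondence at the minimax rate under two symmetry conditions and several signal strength conditions. We prove that it does so for every configuration of rows, provided that the squared separation dominates the rank and the signal subspace can be estimated consistently. We also find the exact minimax exponent at smaller separations, and we characterize when the oracle rate is attainable.

## 1 Introduction

Single-cell experiments, record linkage and image analysis all produce pairs of tables whose rows describe the same objects in different orders. The columns are aligned, and the noiseless table is often nearly of low rank. It is then natural to project the rows onto a few estimated principal directions and solve a linear assignment problem. Chen, Jiang, Ma, Nolan and Zhu [1] called this procedure LAPS and proved it minimax optimal for a restricted family of signals. We remove most of their restrictions and identify those that no method can avoid.

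### 1.1 The estimation problem

We observe
$$X=M+\sigma_xN,\qquad \Pi^\star Y=M+\sigma_yZ .$$
Here $M=UDV^\top\in\mathbb R^{n\times p}$ has rank $r$, singular values $d_1\ge\dots\ge d_r>0$ and rows $\theta_1,\dots,\theta_n$. The matrices $N,Z$ have independent standard Gaussian entries, and $\Pi^\star$ is an unknown permutation matrix. The loss is the mismatch proportion $\ell=n^{-1}\#\{i:\hat\pi_i\ne\pi^\star_i\}$.

Let $\sigma_{\min},\sigma_{\max}$ be the smaller and larger noise level, and put
$$\kappa=\frac{\sigma_{\min}}{\sigma_{\max}},\qquad \Delta_{ij}=\frac{\|\theta_i-\theta_j\|}{\sigma_{\max}},\qquad \beta_i=\min_{j\ne i}\Delta_{ij},\qquad \beta_{\min}=\min_i\beta_i,$$
$$J=r\wedge\log n,\qquad \gamma(d)=\frac{d^2}{\sigma_{\min}^2(p+\sqrt{np})}.$$

We consider two minimax risks, with $r,\sigma_x,\sigma_y$ known.

- $R^\star(M)$ takes the supremum over $\Pi^\star$ and all row permutations of a given $M$. The estimator may thus know the signal up to the order of its rows.
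- $R^\star(\beta,d)$ takes the supremum over $\Pi^\star$ and the class $\Theta(\beta,d)$ of rank $r$ signals with $\beta_{\min}\ge\beta$ and $d_r\ge d$.

### 1.2 Main results

The optimality result of [1] assumes $\beta_{\min}^2\gg r$ and $d_r/\sigma_{\min}\gtrsim\sqrt n+\sqrt p$, together with $d_r/\sigma_{\min}\gg\sqrt{rp\log n}$. It also needs a lower bound on $\beta_{\min}^2/p$ that involves incoherence, a weak symmetry condition and a strong symmetry condition. We improve on it in three ways.

1. **Optimality for every configuration.** If $\beta_{\min}^2\gg r$ and $\gamma(d_r)\to\infty$, LAPS achieves the oracle rate $n^{-1}\sum_i e^{-(1+o(1))\beta_i^2/4}$ (Corollary 3.2). The condition on $\gamma$ is weaker than the two conditions on $d_r$ above. Nothing else is assumed.

2. **The exact exponent at smaller separations.** If $\gamma(d)\to\infty$, then $R^\star(\beta,d)=e^{-(1+o(1))\psi_r(\beta^2)}$ for an explicit function $\psi_r$ (Theorem 3.3). For comparable noise levels this holds whenever $\beta^2\gg\sqrt{rJ}$, and consistent matching is impossible when $\beta^2\le c\sqrt{rJ}$. For weak singular values, the ambient dimension $p$ replaces $r$ in the exponent.

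3. **A necessary and sufficient condition.** For comparable noise levels and $2\le r\le n/2$, some estimator attains the oracle rate throughout $\Theta(\beta,d)$ if and only if $\beta^2/r\to\infty$ and $\max\{\beta^2/p,\gamma(d)\}\to\infty$ (Theorem 3.4).

We do not determine the exponent within a constant factor of the consistency threshold. When $\gamma(d)$ is bounded, we determine it only in the regime of Theorem 2.3 and when $\beta^2\gg p$.

### 1.3 Related works

The closest work is [1], from which we take the model, the LAPS estimator and the decomposition of errors into cycles. Moment generating functions of cycles are computed there, and in related models in [6, 7].

Without a rank constraint, Collier and Dalalyan [2] found the separation needed for exact recovery up to constants. Extensions cover outliers [3], unknown affine maps [4] and several datasets [5]. For random signals, recovery thresholds and error rates appear in [6–10]. Our lower bounds by swaps and by mutual information follow the pattern of [1, 8, 9].

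The condition $\gamma\to\infty$ is the threshold for consistent subspace estimation found by Cai and Zhang [11]. Rotational invariance was used in [12] to handle the dependence between a spectral projection and the noise. We combine it with Gaussian isoperimetry, which replaces the leave-one-cycle-out argument of [1]. Theorem 2.3 uses the second moment method for spiked matrices, as in [13].

### 1.4 Notation

We write $\|\cdot\|$ for the Euclidean or operator norm, $s_j(A)$ for the $j$-th singular value, $A_S$ for the rows of $A$ indexed by $S$, and $\Phi$ for the standard normal distribution function. The letters $c,C$ denote positive constants that may change between occurrences. They are universal unless subscripted. We assume $n\ge16$. In asymptotic statements $n\to\infty$, all parameters may depend on $n$, and $a\ll b$ means $a/b\to0$.

### 1.5 Paper organization

Section 2 states the lower bounds, and Section 3 treats the estimators. The proofs are in Appendices A and B. Appendix C lists the standard facts that we use.

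## 2 Fundamental limits of matching

For $q\ge1$, $x>0$ and $0\le u<1$, define
$$\varphi_{q,x}(u)=\frac x4\Big(1-\frac{(1-u)^2}{1-\kappa^2u^2}\Big)+\frac q2\log(1-\kappa^2u^2),\tag{2.1}$$
$$\psi_q(x)=\sup_{0\le u<1}\varphi_{q,x}(u),\qquad m_q(x)=x\wedge\frac{x^2}{\kappa^2q}.$$
The function $\psi_q(x)$ is the Chernoff exponent for confusing two rows at squared distance $x$ whose difference has an unknown direction in $\mathbb R^q$.

**Lemma 2.1 (The two-point exponent).**

1. $\psi_q$ is nondecreasing and $m_q/20\le\psi_q\le m_q/4$.
2. The supremum is attained at some $u^*\in(0,1)$, and $xu^*\le m_q(x)$.
3. $\psi_q(x)\ge(1-\varepsilon)x/4-(\kappa^2q/2)\log(1/\varepsilon)$ for all $\varepsilon\in(0,1)$.
4. If $x\le K\kappa^2q$, then $\psi_q(x)\le\frac K{K+2}\cdot\frac x4$.

*Proof.* See Appendix A.1. ∎

In particular, $\psi_q(x)\sim x/4$ exactly when $x\gg\kappa^2q$.

**Theorem 2.2 (Minimax lower bounds).**

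(a) For every $M$, we have $R^\star(M)\ge n^{-1}\sum_i\Phi(-\beta_i/\sqrt2)$.

(b) If $r\le n/2$, then $R^\star(\beta,d)\ge c_\delta\, e^{-(1+\delta)\psi_r(\beta^2)}$ for every $\delta>0$.

(c) There is $c>0$ such that $R^\star(\beta,d)\ge c$ whenever $r\le n/2$ and $m_r(\beta^2)\le cJ$.

*Proof.* See Appendix A.3. ∎

The lower bound in [1] has the form of (a), but with a sum over all pairs. That version needs some restriction, since it equals $(n-1)/2$ when all rows coincide. We therefore do not rely on it.

The next two results describe the cost of not knowing the signal subspace.

**Theorem 2.3 (Weak singular values).** Suppose that $\kappa\asymp1$, $2\le r\le n/2$, $r\ll p$, $d^2\ll\sigma_{\min}^2\sqrt{np}$ and $m_p(\beta^2)\gg\log n$. Then $R^\star(\beta,d)\ge e^{-(1+o(1))\psi_p(\beta^2)}$.

**Proposition 2.4 (One close pair).** Fix $K\ge1$. Let $2\le r\le n/2$, with $n$ large in terms of $K$. Suppose that either

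- $\beta^2\le K\kappa^2r$, or
- $\beta^2\le K\kappa^2p$ and $\gamma(d)\le K$.

For any $\Lambda$, consider the signals in $\Theta(\beta,d)$ in which two rows have $\beta_i=\beta$ and all others have $\beta_i\ge\Lambda$. The minimax risk over these signals is at least $c_Kn^{-1}e^{-(1-c_K)\beta^2/4}$.

*Proofs.* See Appendix A.4. ∎

## 3 Linear assignment after projection

Let $\hat P$ project onto the top $r$ right singular vectors of the less noisy dataset. For $\rho\in[0,\infty]$, consider the linear assignment problem
$$\hat\pi\in\arg\min_\pi\sum_{i=1}^nc_\rho(X_i-Y_{\pi_i}),\qquad c_\rho(z)=\|\hat Pz\|^2+\big(\|(I-\hat P)z\|-\rho\big)_+^2 .$$
The choice $\rho=\infty$ is **LAPS**, and $\rho=0$ is **unprojected assignment**. We call the choice $\rho=2\sigma_{\max}\sqrt p$ **soft LAPS**. It protects against the rare event that $\hat P$ is inaccurate.

### 3.1 Exponential rate

**Theorem 3.1 (Exponential rate).** For every $\delta\in(0,1)$ there is $K=K(\delta)$ with the following properties. Write
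$$\mathcal R_q=\frac1n\sum_{i=1}^n\exp\{-(1-\delta)\psi_q(\beta_i^2)\}.$$

(a) Suppose that $m_r(\beta_{\min}^2)\ge KJ$ and $\gamma(d_r)\ge K$. Then LAPS satisfies $\mathbb E[\ell\,\mathbf 1_{\mathcal G}]\le\mathcal R_r$ for an event $\mathcal G$ with $\mathbb P(\mathcal G^c)\le e^{-p/\delta}$. Soft LAPS satisfies $\mathbb E\ell\le\mathcal R_r$.

(b) Suppose that $m_p(\beta_{\min}^2)\ge KJ$. Then unprojected assignment satisfies $\mathbb E\ell\le\mathcal R_p$.

*Proof.* See Appendix B. ∎

The proof has three steps.

1. With $V$ known, the Chernoff bound for any cycle is at least as good as that for a transposition with the same mean squared edge length.
2. Estimating $V$ changes the statistic of each cycle by a negligible amount.
3. Separated points in $r$ dimensions have few near neighbors. This controls the number of cycles and makes symmetry conditions unnecessary.

By Theorem 2.2(c), the hypothesis on $m_r$ is sharp up to the constant.

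### 3.2 Minimax optimality

**Corollary 3.2 (Optimality for every signal).** Suppose that $\beta_{\min}^2\gg r$ and $\gamma(d_r)\to\infty$. There are $\delta_n,\delta_n'\to0$ such that
$$\frac1n\sum_ie^{-(1+\delta_n)\beta_i^2/4}\le R^\star(M)\le\frac1n\sum_ie^{-(1-\delta_n)\beta_i^2/4}=:\bar R .$$
Soft LAPS has risk at most $\bar R$, and LAPS has $\ell\le\bar R^{\,1-\delta'_n}$ with probability $1-o(1)$.

*Proof.* Combine Theorem 2.2(a), Lemma 2.1(3) and Theorem 3.1(a), letting $\delta\to0$ slowly. Since $\bar R\to0$, the last claim follows from Markov's inequality. ∎

Since $e^{-c\beta_i^2}\le\sum_{j\ne i}e^{-c\Delta_{ij}^2}$, this contains the sharp bound that [1] proves under both symmetry conditions.

**Theorem 3.3 (The minimax exponent).** Let $r\le n/2$.

(a) If $\gamma(d)\to\infty$ and $m_r(\beta^2)\gg J$, then $R^\star(\beta,d)=e^{-(1+o(1))\psi_r(\beta^2)}$. Soft LAPS attains this rate.

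(b) Under the hypotheses of Theorem 2.3, $R^\star(\beta,d)=e^{-(1+o(1))\psi_p(\beta^2)}$. Unprojected assignment attains this rate.

*Proof.* Combine Theorems 2.2(b), 2.3 and 3.1, using that $\psi_q$ and $m_q$ are nondecreasing. ∎

For $p\lesssim n$, the effective dimension therefore drops from $p$ to $r$ as $d^2/\sigma_{\min}^2$ passes $\sqrt{np}$.

Say that the oracle rate is *attainable* on $\Theta(\beta,d)$ if there are estimators and $\delta_n\to0$ such that
$$\mathbb E\ell\le\frac1n\sum_ie^{-(1-\delta_n)\beta_i^2/4}\quad\text{for all }M\in\Theta(\beta,d)\text{ and all }\Pi^\star .$$

**Theorem 3.4 (When the oracle rate is attainable).** Let $\beta\to\infty$ and $2\le r\le n/2$. The conditions
$$\frac{\beta^2}{\kappa^2r}\to\infty\qquad\text{and}\qquad\max\Big\{\frac{\beta^2}{\kappa^2p},\ \gamma(d)\Big\}\to\infty\tag{3.1}$$
are necessary for the oracle rate to be attainable. They are sufficient if $\beta^2\gg J$. In particular, they are necessary and sufficient when $\kappa\asymp1$.

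*Proof.* For sufficiency, use Theorem 3.1(a) when $\gamma(d)$ is the larger term of the maximum, and Theorem 3.1(b) otherwise. Then apply Lemma 2.1(3).

If (3.1) fails, Proposition 2.4 applies along a subsequence with a fixed $K$. Letting $\Lambda\to\infty$, attainability would give $c_Ke^{-(1-c_K)\beta^2/4}\le2e^{-(1-\delta_n)\beta^2/4}$. This is false for large $\beta$. ∎

## Appendix A Proofs of lower bounds

In both Appendices A and B we take $\sigma_x=\kappa$ and $\sigma_y=1$. This loses no generality. We may rescale, and exchanging $X$ and $Y$ only inverts $\Pi^\star$ and reorders the rows of $M$.

### A.1 Proof of Lemma 2.1

Put $A=(1+\kappa^2)u/2$ and $y=\kappa^2u^2$, so that $y\le\sqrt y\le A\le u$. Then
$$\varphi_{q,x}(u)=\frac{xu}2\cdot\frac{1-A}{1-y}+\frac q2\log(1-y)\le\frac{xu}2-\frac{\kappa^2qu^2}2 .\tag{A.1}$$
This shows that $\psi_q$ is nondecreasing. Together with $\varphi\le x/4$, it gives $\psi_q\le m_q/4$.

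For the lower bound take $u=m_q(x)/(4x)\le1/4$. Then $\varphi(u)\ge\frac38xu-\frac8{15}\kappa^2qu^2\ge xu/5$.

The maximum is interior, because $\varphi'(0)>0$ and $\varphi$ decreases near $1$. Since $\varphi(u^*)\ge0$, (A.1) gives part 2.

For part 3, take $u=1-\varepsilon$ and use $(1-u)^2/(1-y)\le1-u$ and $\log(1-y)\ge\kappa^2\log(1-u^2)$. For part 4, maximize the bound $\varphi(u)\le\frac x4\big(1-(1-u)^2-2u^2/K\big)$. ∎

### A.2 A two-point problem

Suppose that two signal rows differ by $\sqrt2\,w$, where $w\in\mathbb R^q$ and $\|w\|^2=x/2$. Let a fair sign $s$ decide whether they are swapped in $Y$. The normalized row differences in the two datasets are
$$a=w+\kappa\xi,\qquad a'=sw+\eta,\tag{A.2}$$
with $\xi,\eta$ independent standard Gaussian vectors.

If $w$ is uniform on its sphere, the likelihood of $s$ is an increasing function of $\|a/\kappa^2+sa'\|$. The Bayes rule is therefore $\operatorname{sign}\langle a,a'\rangle$, and its error is
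$$e_q(x)=\mathbb P(T\le0),\qquad T=\langle w+\kappa\xi,\,w+\eta\rangle .$$
Integrating out $\eta$ and then $\xi$ gives $\mathbb Ee^{-uT}=e^{-\varphi_{q,x}(u)}$. In particular, $\varphi_{q,x}$ is concave.

**Lemma A.1.** We have $e_q(x)\ge\Phi(-\sqrt{x/2})$, and $e_q(x)\ge c_\delta e^{-(1+\delta)\psi_q(x)}$ for every $\delta>0$.

*Proof.* The first bound follows by conditioning on $\xi$. By Lemma 2.1(3), it implies the second when $x\ge K\kappa^2q$ for a large $K=K(\delta)$.

Suppose that $x\le K\kappa^2q$. Let $\mathbb Q$ be the Gaussian measure with density proportional to $e^{-u^*T}$. Under $\mathbb Q$, the variable $T$ has mean $0$ and variance $v^2=-\varphi''(u^*)$.

From $\varphi(u^*)\ge0$ we get $1-\kappa^2u^{*2}\ge e^{-K/2}$. Differentiating (2.1) then gives $v^2\le C_K(x+\kappa^2q)$. By parts 1 and 2 of Lemma 2.1, $(u^*v)^2\le C_K\psi_q(x)$.

By (F4), $\mathbb E_{\mathbb Q}T^4\le81v^4$. Hölder's inequality gives $\mathbb E_{\mathbb Q}|T|\ge v/9$. Since $T$ is centered, Cauchy–Schwarz gives $\mathbb Q(T<0)\ge1/324$. By Chebyshev's inequality, $\mathbb Q(-26v\le T\le0)\ge1/700$. Hence
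$$e_q(x)=e^{-\psi_q(x)}\,\mathbb E_{\mathbb Q}\big[e^{u^*T};T\le0\big]\ge\tfrac1{700}\exp\Big\{-\psi_q(x)-C_K\sqrt{\psi_q(x)}\Big\}.\qquad∎$$

### A.3 Proof of Theorem 2.2

**(a)** Take $\pi^\star$ uniform. Fix $i$, let $j$ be its nearest neighbor, and pair each permutation with its composition with the transposition $(i\,j)$. The two Gaussian laws of $Y$ have means at distance $\sqrt2\beta_i$. Thus $\mathbb P(\hat\pi_i\ne\pi_i^\star)\ge\Phi(-\beta_i/\sqrt2)$. Sum over $i$.

For (b) and (c) we use the following construction. Take independent, bounded, $\beta$-separated random blocks of points in $\mathbb R^r\subset\mathbb R^p$, with at most $n/2$ points in total. Translate the blocks far apart. Fill the remaining rows with fixed distinct points that span $\mathbb R^r$, scaled up so that $M\in\Theta(\beta,d)$. Let $\pi^\star$ permute each block uniformly and independently. The blocks then form independent experiments.

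**(b)** Use $\lfloor n/4\rfloor$ blocks, each a pair of opposite points at distance $\beta$ with a uniformly random direction. Each of these rows is mismatched with probability at least $e_r(\beta^2)$. Apply Lemma A.1.

**(c)** Use $\lfloor n/(2L)\rfloor$ blocks of size $L=\lfloor n/2\rfloor\wedge8^r$. They cover at least $n/4$ rows. Moreover $L\ge8$ and $\log L\ge cJ$.

Draw the points of a block independently from $N(0,\tau^2I_r)$, with $\tau^2=C_0\beta^2/r$. Since $\mathbb P(\chi^2_r\le zr)\le(ez)^{r/2}$, a large universal $C_0$ makes the block $\beta$-separated with probability at least $0.95$. We condition on this and on a finite bound for the points. The conditioning event has probability at least $0.9$.

Before conditioning, compare the law of the data with the product of the laws of the individual rows. This bounds the mutual information between the block's permutation and its data by
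$$\frac{Lr}2\log\Big(1+\frac{\tau^4}{(1+\kappa^2)\tau^2+\kappa^2}\Big)\le CL\,m_r(\beta^2).$$
A fixed guess agrees with a uniform permutation in at least $h=\lceil L/2\rceil$ places with probability at most $1/h!$. By (F5), any estimator does so with probability at most
$$\frac{CL\,m_r(\beta^2)+\log2}{\log h!}.$$
This is at most $1/2$ when $m_r(\beta^2)\le cJ$. After conditioning it is at most $5/9$. Each block therefore contributes at least $2L/9$ mismatches in expectation. ∎

### A.4 Proofs of Theorem 2.3 and Proposition 2.4

Put $q=p-r+1$ and $n'=n-r-1\ge n/4$. Take $M=[\,M_0,\ \omega v^\top]$, where:

- $v$ is a unit vector in $\mathbb R^q$;
- $M_0\in\mathbb R^{n\times(r-1)}$ is fixed and has rank $r-1$, its first two rows vanish, and its other rows are distinct and nonzero;
- $\omega=(\beta/2,-\beta/2,\omega')$ is orthogonal to the columns of $M_0$, and $\|\omega'\|\ge d$.

We identify $\omega'$ with a vector in $\mathbb R^{n'}$. The singular values of $M$ are $\|\omega\|$ and those of $M_0$. After scaling up $M_0$, we have $M\in\Theta(\beta,d)$, $\beta_1=\beta_2=\beta$, and the other $\beta_i$ are as large as we wish.

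Swap the first two rows of $Y$ according to a fair sign $s$. The minimax risk is at least $\mathsf E/n$, where $\mathsf E$ is the Bayes error for $s$.

Put $\nu=\beta/\sqrt2$. A sufficient statistic consists of $(a,a')$ from (A.2), with $w=\nu v$, and
$$\mathcal D=\sqrt{1+\kappa^{-2}}\;\omega'v^\top+(\text{an independent standard Gaussian }n'\times q\text{ matrix}).$$
The matrix $\mathcal D$ is the precision-weighted combination of the two noisy copies of $\omega'v^\top$.

**Proof of Proposition 2.4.** If $\beta^2\le2K\kappa^2r$, use the construction for Theorem 2.2(b) with a single block. The claim follows from Lemmas A.1 and 2.1(4). Otherwise the second alternative holds and $r\le p/2$, so $q\ge p/2$.

Take $v$ uniform on $\{\pm q^{-1/2}\}^q$. Take $\omega'\sim N(0,2d^2I/n')$, conditioned on $\|\omega'\|\ge d$.

Before conditioning, the rows of $\mathcal D$ given $v$ are independent $N(0,I+\lambda vv^\top)$, with $\lambda\le4d^2/(\kappa^2n')$. The bound $\gamma(d)\le K$ gives $n'(\lambda\wedge\lambda^2)\le C_Kp$. If $v,v'$ differ in one coordinate, the Kullback–Leibler divergence between the corresponding laws of $(a,\mathcal D)$ is
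$$\frac{\beta^2\|v-v'\|^2}{4\kappa^2}+\frac{n'\lambda^2(1-\langle v,v'\rangle^2)}{2(1+\lambda)}\le C_K .$$
By (F5), any guess for the sign of a coordinate of $v$ errs with probability at least $c_K$. So the minimum mean squared error $\mathsf{mmse}$ for estimating $v$ from $(a,\mathcal D)$ is at least $c_K$. This persists after conditioning, because the conditioning event has probability tending to one and a posterior mean has loss at most $4$.

Let $v_1,v_2$ be independent draws from the posterior of $v$ given $(a,\mathcal D)$. The conditional laws of $a'$ under $s=\pm1$ are mixtures of $N(\nu v_1,I)$ and of $N(-\nu v_2,I)$. The overlap of two mixtures is at least the average overlap of their components. Since $z\mapsto\Phi(-\sqrt z)$ is convex,
$$\mathsf E\ge\mathbb E\,\Phi\Big(-\frac{\nu\|v_1+v_2\|}2\Big)\ge\Phi\Big(-\nu\sqrt{1-\mathsf{mmse}/2}\Big)\ge c_Ke^{-(1-c_K)\beta^2/4}.\qquad∎$$

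**Proof of Theorem 2.3.** Take $v$ and $\omega'/d$ uniform on their spheres. The factor $1/n$ is negligible, because $\psi_p(\beta^2)\gg\log n$. We always have $\mathsf E\ge\Phi(-\nu)$, which settles the case $\beta^2\gg p$. Passing to subsequences, we may assume $\beta^2\le Kp$. Then $q\sim p\to\infty$ and $m_p(\beta^2)\asymp\nu^4/q$.

Let $\mathbb P_0$ be the law of $(a,a',\mathcal D)$ with no signal, and put $h_\pm=\nu(a/\kappa^2\pm a')$. The likelihood ratio under $s=\pm1$ is $c_0f(h_\pm)$. Here $c_0$ is a normalizing constant,
$$f(h)=\mathbb E_v\big[L(v)e^{\langle h,v\rangle}\big],$$
and $L(v)$ is the likelihood ratio of $\mathcal D$ given $v$. Put $f_0(\|h\|)=\mathbb E_ve^{\langle h,v\rangle}$ and $R=\|h_+\|\wedge\|h_-\|$. Then
$$\mathsf E=\frac{c_0}2\,\mathbb E_0\big[f(h_+)\wedge f(h_-)\big],\qquad e_q(\beta^2)=\frac{c_0}2\,\mathbb E_0f_0(R).$$

The function $f$ is even and convex, so it is nondecreasing along rays. Let $\mathcal A$ be the set of unit vectors $e$ with $f(Re)\ge f_0(R)/2$, and let $|\mathcal A|$ be its uniform measure.

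Given $\mathcal D$ and the norms of $h_\pm$, the two directions have joint density proportional to $e^{t\langle e,e'\rangle}$, where $t\ge0$ because $\kappa\le1$. This kernel is positive semidefinite and has uniform marginals. So both directions lie in $\mathcal A$ with probability at least $|\mathcal A|^2$.

For a deterministic radius $z$, put $\mu(z)=\mathbb E_0f(ze)^2/f_0(z)^2$. Averaging over $\mathcal D$, the Paley–Zygmund inequality shows that $|\mathcal A|$ has mean at least $1/(4\mu(R))$. Consequently
$$\mathsf E\ge\frac{c_0}2\,\mathbb E_0\frac{f_0(R)}{32\,\mu(R)^2}.$$

Take $R_0=C_K\nu\sqrt q$, with $C_K$ so large that $\mathbb P(\|h_+\|>R_0\mid s=1)\le\Phi(-\nu)\le e_q(\beta^2)$. The region $R>R_0$ then contributes at most half of $e_q(\beta^2)$. Hence
$$\mathsf E\ge\frac{e_q(\beta^2)}{64\sup_{z\le R_0}\mu(z)^2}.\tag{A.3}$$

It remains to bound $\mu(z)$. Put $\zeta=(1+\kappa^{-2})^2d^4/(n'q)$, which tends to zero. A coordinate of a uniform unit vector in $\mathbb R^{n'}$ is sub-Gaussian with variance proxy $1/n'$. Therefore
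$$\mu(z)\le\mathbb E\exp\{\zeta q\langle v,v'\rangle^2/2\},$$
where $v,v'$ are independent with density proportional to $e^{z\langle e,v\rangle}$ on the sphere.

Let $t,t'$ be their components along $e$. Let $g,g'$ be the directions of their remaining components, which are uniform and independent of $t,t'$. Then $\langle v,v'\rangle^2\le t^4+t'^4+2\langle g,g'\rangle^2$, and $\mathbb Ee^{\zeta q\langle g,g'\rangle^2}\le2$.

The density of $t$ is proportional to $e^{zt}(1-t^2)^{(q-3)/2}$. It is $(q-3)$-strongly log-concave, with mode $t_0\in[0,z/(q-3)]$. Thus $|t-t_0|$ is stochastically smaller than the modulus of an $N(0,1/(q-3))$ variable. Since $t^4\le8t_0^4+32(t-t_0)^2$, we obtain for $z\le R_0$
$$\mu(z)\le C e^{8\zeta qt_0^4}\le Ce^{C_K\zeta\nu^4/q}=e^{o(\psi_p(\beta^2))}.$$

Finally, evaluate $\varphi_{p,\beta^2}$ at the maximizer of $\varphi_{q,\beta^2}$. By (A.1) and Lemma 2.1, this gives $\psi_p(\beta^2)\ge\big(1-10(p-q)/q\big)\psi_q(\beta^2)$. Now (A.3) and Lemma A.1 complete the proof. ∎

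## Appendix B Proofs of upper bounds

Assume without loss of generality that $\Pi^\star=I$, and put $P=VV^\top$. Let $\varepsilon$ be a sufficiently small multiple of $\delta$.

For a cycle $S=(i_1,\dots,i_k)$ with $k\ge2$, let $\mathsf C$ be the cyclic shift of its rows, and put
$$B=I-\mathsf C,\qquad b^2=\|BM_S\|_F^2=\sum_{l=1}^k\Delta_{i_li_{l+1}}^2,\qquad x=b^2/k ,$$
where $i_{k+1}=i_1$. The matrix $L=B^\top B=B+B^\top$ has eigenvalues in $[0,4]$ and trace $2k$.

### B.1 One cycle with a known subspace

**Lemma B.1.** Let $\theta\in\mathbb R^{k\times q}$ satisfy $\|B\theta\|_F^2=b^2=kx$, with $x\ge1/\varepsilon$ and $\varepsilon\le1/80$. Put $T_0=\langle\theta+\kappa\xi,B(\theta+\eta)\rangle$, where $\xi,\eta$ are independent standard Gaussian matrices. Let $W$ be independent of $T_0$ and stochastically smaller than $(1+\kappa^2)\,\mathrm{Gamma}(k,1)$. Then
$$\mathbb P(T_0-W\le\varepsilon b^2)\le\varepsilon^{-2}\exp\{-(1-22\varepsilon)\psi_q(x)-\varepsilon k\,m_q(x)/64\}.$$

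*Proof.* Let $0\le s<1/2$. Integrating out $\eta$ gives
$$\mathbb Ee^{-sT_0}=e^{-(s-s^2)\langle\theta,L\theta\rangle/2}\;\mathbb E\exp\big\{-\kappa s\langle\xi,(B-sL)\theta\rangle+\kappa^2s^2\langle\xi,L\xi\rangle/2\big\}.$$
All the matrices commute, and $(B-sL)^\top(B-sL)=L(I-s(1-s)L)$. Hence
$$-\log\mathbb Ee^{-sT_0}=\frac{s(1-(1+\kappa^2)s)}2\big\langle\theta,L(I-\kappa^2s^2L)^{-1}\theta\big\rangle+\frac q2\log\det(I-\kappa^2s^2L).\tag{B.1}$$
Also $\mathbb Ee^{sW}\le(1-(1+\kappa^2)s)^{-k}$. We make two choices of $s$.

*First choice.* Take $s=u/k$ with $u=(1-\varepsilon)u^*$, and let $A,y$ be as in Appendix A.1. The nonzero eigenvalues of $L$ equal $4$ when $k=2$ and $3$ when $k=3$. So the first term of (B.1) is at least $xu/2$ times
$$\frac{1-A}{1-y}\quad(k=2),\qquad\frac{1-2A/3}{1-y/3}\quad(k=3),\qquad1-\frac A2\quad(k\ge4).$$
Each of these is at least $(1-A)/(1-y)$, because $A(1+y)\ge\sqrt y(1+y)\ge2y$. The determinant is at least $1-2y/k\ge1-y$.

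By (A.1) and concavity, (B.1) is therefore at least $\varphi_{q,x}(u)\ge(1-\varepsilon)\psi_q(x)$. Moreover,
$$\mathbb Ee^{sW}\le(1-2A/k)^{-k}\le(1-A)^{-2}\le\varepsilon^{-2},\qquad s\varepsilon b^2=\varepsilon ux\le20\varepsilon\psi_q(x).$$
Markov's inequality bounds the probability by $\varepsilon^{-2}e^{-(1-21\varepsilon)\psi_q(x)}$.

*Second choice.* Take $s=m_q(x)/(16x)\le1/16$. Then (B.1) is at least
$$\tfrac7{16}sb^2-2\kappa^2qks^2\ge\tfrac5{16}sb^2 .$$
Also $\log\mathbb Ee^{sW}\le4ks\le4\varepsilon sb^2$. This bounds the probability by $e^{-sb^2/4}=e^{-km_q(x)/64}$.

Take the geometric mean of the two bounds with weights $1-\varepsilon$ and $\varepsilon$. ∎

### B.2 The cost of estimating the subspace

Put
$$g=\sqrt{n+d_r^2/\kappa^2}-\sqrt n,\qquad\alpha=\sqrt p/g,\qquad\mathcal G=\{\|\hat P-P\|\le\varepsilon\}.$$
In this subsection we assume $\gamma(d_r)\ge2\varepsilon^{-6}$, which implies $\alpha\le\varepsilon^3$. We regard $\hat P$ as a function of $N$, and write $\hat P'$ for its value at $N'$.

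**Lemma B.2.** There is a set $\mathcal N$ of Gaussian measure at least $0.99$ such that, for all $N'\in\mathcal N$ and all $N$,
$$\|\hat P'-P\|\le C\alpha,\qquad\|\hat P-\hat P'\|_F\le C\|N-N'\|_F/g .$$
Moreover, $\mathbb P(\mathcal G^c)\le e^{-p/\varepsilon^2}$.

*Proof.* Let $V_\perp$ and $U_\perp$ complete $V$ and $U$ to orthogonal matrices. Write $X/\kappa=A_1V^\top+GV_\perp^\top$, where $A_1=UD/\kappa+NV$ and $G=NV_\perp$ are independent. For a unit vector $z$,
$$\|A_1z\|^2=\|(D/\kappa+U^\top NV)z\|^2+\|U_\perp^\top NVz\|^2 .$$
Let $P_1$ project onto the column space of $A_1$. By (F2), with probability at least $0.99$,
$$s_r(A_1)\ge\sqrt{n+d_r^2/\kappa^2}-C\sqrt r,\qquad\|G\|\le\sqrt n+C\sqrt p,\qquad\|P_1G\|\le C\sqrt p .$$
Let $\mathcal N$ be this event. On it,
$$s_r(X/\kappa)-s_{r+1}(X/\kappa)\ge s_r(A_1)-\|G\|\ge g/2 ,$$
so (F3) gives the second inequality.

The matrix $A_1V^\top+(I-P_1)GV_\perp^\top$ has a block diagonal Gram matrix. Its top $r$ right singular projector is $P$, and its gap is at least $g/2$. It lies within $C\sqrt p$ of $X/\kappa$ in operator norm, so (F3) gives the first inequality.

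Finally, apply (F1) to $\mathcal N$ with $t=\sqrt{2p}/\varepsilon$. Outside probability $e^{-p/\varepsilon^2}$ we get $\|\hat P-P\|\le C\alpha/\varepsilon\le\varepsilon$. ∎

Define $F=N(\hat P-P)V$ and $H=F-\mathbb EF$. The mean of $F$ need not be small. Its special form is what makes it harmless.

**Lemma B.3.**

1. $\kappa\,\mathbb EF=UD\Gamma$, where $\Gamma$ is diagonal and $\|\Gamma\|\le\alpha$.
2. For fixed $E\in\mathbb R^{n\times r}$ and $t\ge1$, we have $\mathbb P\big(\mathcal G,\ |\langle E,H\rangle|>C\varepsilon t\|E\|_F\big)\le2e^{-t^2/2}$.
3. For a fixed set $S$ of size $k$ and $t\ge1$, we have $\mathbb P\big(\mathcal G,\ \|H_S\|_F>C\varepsilon(\sqrt{kr}+t)\big)\le e^{-t^2/2}$.

*Proof.* (1) If $O_1,O_2$ are orthogonal and $O_1MO_2^\top=M$, then the law of $N(\hat P-P)$ is invariant under $E\mapsto O_1EO_2^\top$.

The choice $O_1=2UU^\top-I$, $O_2=I$ shows that the columns of $\mathbb EF$ lie in the span of $U$. Reflecting the $j$-th left and right singular vectors simultaneously shows that $U^\top\mathbb EF$ is diagonal. Its $j$-th entry has modulus at most $\mathbb E\|N^\top U_{\cdot j}\|\le\sqrt p$. Finally, $g\le d_r/\kappa$.

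(2) We use the identity
$$F(N)-F(N')=(N-N')(\hat P-P)V+N'(\hat P-\hat P')V.\tag{B.2}$$
Let $\|E\|_F=1$ and $f=\langle E,F\rangle$. Let $Q$ be an orthonormal basis of the column space of $E$, which has dimension at most $r$. If $N'\in\mathcal N$ and $\|Q^\top N'\|\le C\sqrt p$, then (B.2) and Lemma B.2 give, for every $N$,
$$|f(N)-f(N')|\le\big(\|\hat P-P\|+C\alpha\big)\|N-N'\|_F\le C\alpha\big(1+\|N-N'\|_F\big)^2.\tag{B.3}$$
By (F2), such $N'$ form a set of measure at least $0.98$. Intersect this set with $\{f\le\operatorname{med}f\}$ and with $\{f\ge\operatorname{med}f\}$, and apply (F1) to each intersection.

The last bound in (B.3) gives $\mathbb E(f-\operatorname{med}f)^2\le C\alpha^2$. Thus $\operatorname{Var}f\le C\alpha^2$ and $|\mathbb Ef-\operatorname{med}f|\le C\alpha$. On $\mathcal G$, the middle bound in (B.3) now gives the stated tail.

(3) Applying the variance bound to each entry gives $\mathbb E\|H_S\|_F^2\le C\alpha^2kr$. So the set of $N'\in\mathcal N$ satisfying
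$$\|H_S(N')\|_F\le C\alpha\sqrt{kr},\qquad\|N'_S\|\le C(\sqrt k+\sqrt p)$$
has measure at least $1/2$. For such $N'$ and for $N\in\mathcal G$, we have both
$$\|\hat P-\hat P'\|_F\le C\varepsilon\sqrt r\qquad\text{and}\qquad\|\hat P-\hat P'\|_F\le C\|N-N'\|_F/g .$$
Use the first bound against $\sqrt k$ and the second against $\sqrt p$. Then (B.2) gives $\|H_S(N)\|_F\le C\varepsilon(\sqrt{kr}+\|N-N'\|_F)$. Apply (F1). ∎

**Proposition B.4.** For a cycle with $m_r(x)\ge1$, put $T=\langle X_S\hat P,BY_S\rangle$ and $T_0=\langle X_SP,BY_S\rangle$. Then
$$\mathbb P\big(\mathcal G,\ |T-T_0|>C\varepsilon b^2\big)\le Ce^{-km_r(x)} .$$

*Proof.* Put $t^2=2km_r(x)$. Then $t\le\sqrt2\,b$ and $t\kappa\sqrt{kr}\le\sqrt2\,b^2$. We work on $\mathcal G$ and discard events of probability $Ce^{-t^2/2}$. Decompose
$$T-T_0=\langle M_S(\hat P-P),BM_S\rangle+\kappa\langle F_S,BU_SD\rangle+\langle B^\top X_S(\hat P-P),Z_S\rangle .$$

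Since $B+B^\top=B^\top B$, every matrix $\theta$ and every symmetric matrix $E$ satisfy
$$\langle\theta E,B\theta\rangle=\tfrac12\langle B\theta E,B\theta\rangle.\tag{B.4}$$
Hence the first term has modulus at most $\varepsilon b^2/2$.

By Lemma B.3(1), the second term equals $\langle U_SD\Gamma,BU_SD\rangle+\kappa\langle H_S,BU_SD\rangle$. By (B.4) and Lemma B.3(2), its modulus is at most $\alpha b^2/2+C\varepsilon tb$.

Given $N$, the third term is centered Gaussian with standard deviation $\|B^\top X_S(\hat P-P)\|_F$. We bound this norm in three parts.

- The signal contributes at most $\varepsilon b$.
- The noise component along $V$ contributes $\kappa\|B^\top F_S\|_F\le\alpha b+2\kappa\|H_S\|_F$.
- A vector $z$ in the range of $\hat P$ satisfies $\|V_\perp^\top z\|\le2\varepsilon\|V^\top z\|$. So the noise component along $V_\perp$ contributes at most
$$2\varepsilon\kappa\|B^\top N_S\hat PV\|_F\le2\varepsilon\kappa\big(2\|N_SV\|_F+\|B^\top F_S\|_F\big).$$

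By Lemma B.3(3) and $\|N_SV\|_F\le\sqrt{kr}+t$, the standard deviation is at most $C\varepsilon(b+\kappa\sqrt{kr}+t)$. The third term has modulus at most $t$ times this, which is at most $C\varepsilon b^2$. ∎

### B.3 Proof of Theorem 3.1

Take $K=2\varepsilon^{-6}$. Let $\mathcal C_S$ be the event that $S$ is a cycle of $\hat\pi$. On this event, optimality of $\hat\pi$ gives
$$\sum_lc_\rho(X_{i_l}-Y_{i_{l+1}})\le\sum_lc_\rho(z_{i_l}),\qquad z_i=\kappa N_i-Z_i.\tag{B.5}$$
For $q\in\{r,p\}$, write
$$\mathsf b_q(S)=C\varepsilon^{-2}\exp\{-(1-C\varepsilon)\psi_q(x)-c\varepsilon k\,m_q(x)\}.$$
Below we apply Lemma B.1 with $C\varepsilon$ in place of $\varepsilon$.

**Step 1: cycles on $\mathcal G$.** Consider LAPS or soft LAPS. Dropping the nonnegative residual terms on the left of (B.5) gives
$$2T\le\sum_{i\in S}\big(\|(I-\hat P)z_i\|-2\sqrt p\big)_+^2 .$$
Put $a_i=(\|(I-P)z_i\|-\sqrt{2p})_+$ and $\bar a_i=(\|z_i\|-\sqrt{2p})_+\ge a_i$. On $\mathcal G$, the $i$-th summand is at most $(a_i+\varepsilon\bar a_i)^2\le a_i^2+3\varepsilon\bar a_i^2$.

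By Gaussian concentration, $\bar a_i^2/2$ is stochastically smaller than $1+\kappa^2$ times a standard exponential variable. This has two consequences.

- The variable $W=\frac12\sum_{i\in S}a_i^2$ satisfies the hypotheses of Lemma B.1. It is independent of $T_0$, because it depends only on the noise orthogonal to $V$.
- We have $\sum_{i\in S}\bar a_i^2\le C(k+b^2)\le Cb^2$, except with probability $e^{-b^2}$.

By Proposition B.4, the event $\mathcal C_S\cap\mathcal G$ implies $T_0-W\le C\varepsilon b^2$, except with probability $Ce^{-km_r(x)}$. Lemma B.1 with $q=r$ yields
$$\mathbb P(\mathcal C_S\cap\mathcal G)\le\mathsf b_r(S).\tag{B.6}$$

For unprojected assignment, (B.5) says that $\langle X_S,BY_S\rangle\le0$. Lemma B.1 with $q=p$ and $W=0$ gives $\mathbb P(\mathcal C_S)\le\mathsf b_p(S)$.

**Step 2: summing over cycles.** A volume comparison in the row space of $M$ shows that at most $(2l+3)^r$ rows lie within distance $(l+1)\beta_{\min}$ of a given row. There are also at most $n$ such rows. So for $l\ge1$ their number is at most $e^{2Jl^2}$.

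Put $\lambda=c\varepsilon\,m_q(\beta_{\min}^2)$, which is at least $cJ/\varepsilon$. Then
$$Q:=\max_i\sum_{j\ne i}e^{-\lambda\Delta_{ij}^2/\beta_{\min}^2}\le\sum_{l\ge1}e^{(2J-\lambda)l^2}\le e^{-c/\varepsilon}.$$

Put $w_i=e^{-(1-C\varepsilon)\psi_q(\beta_i^2)}$. The mean squared edge length $x$ is at least $\beta_{i_l}^2$ for some $l$. Also, $m_q(x)/x$ is nondecreasing. Therefore
$$\mathsf b_q(S)\le C\varepsilon^{-2}\Big(\sum_{l=1}^kw_{i_l}\Big)\prod_{l=1}^ke^{-\lambda\Delta_{i_li_{l+1}}^2/\beta_{\min}^2}.$$

The number of mismatches is $\sum_S\mathbf 1_{\mathcal C_S}$, where $S$ runs over ordered tuples of distinct indices, since a $k$-cycle is counted $k$ times. Rotate each tuple so that the factor $w$ sits at $i_1$, and drop the closing edge. Summing over $i_k,\dots,i_2$ in turn gives
$$\sum_S\mathsf b_q(S)\le C\varepsilon^{-2}\sum_{k\ge2}kQ^{k-1}\sum_iw_i\le\frac12\sum_iw_i\le\frac n2\mathcal R_q.\tag{B.7}$$
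With (B.6) and Lemma B.2, this proves the claim for LAPS. It also proves part (b).

**Step 3: soft LAPS outside $\mathcal G$.** Call a cycle *heavy* if $x\ge p/\varepsilon^2$, and *light* otherwise.

For any $\hat P$, the quantity $c_\rho(z)^{1/2}$ is the distance from $z$ to a subset of the ball of radius $\rho$ that contains $0$. Hence $\|z\|-\rho\le c_\rho(z)^{1/2}\le\|z\|$. For a heavy cycle, (B.5) therefore implies
$$\|X_S-\mathsf CY_S\|_F\le\|z_S\|_F+2\sqrt{kp}\le\|z_S\|_F+2\varepsilon b .$$
Except with probability $e^{-2b^2}$, we have $\|z_S\|_F\le5b$. Squaring then gives $\langle X_S,BY_S\rangle\le C\varepsilon b^2$.

Apply Lemma B.1 with $q=p$. For a heavy cycle, $m_p(x)=x\ge m_r(x)$. Lemma 2.1 also gives $\psi_p(x)\ge(1-2\varepsilon)x/4\ge(1-2\varepsilon)\psi_r(x)$. So $\mathbb P(\mathcal C_S)\le\mathsf b_r(S)$, with no restriction to $\mathcal G$.

In a light cycle, at least half of the rows have $\beta_i^2\le2p/\varepsilon^2$. The cycles of $\hat\pi$ are disjoint. So the expected number of mismatches in light cycles on $\mathcal G^c$ is at most
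$$2\,\#\{i:\beta_i^2\le2p/\varepsilon^2\}\;e^{-p/\varepsilon^2}\le\frac12\sum_ie^{-\beta_i^2/4}\le\frac n2\mathcal R_r .$$
All other mismatches are covered by (B.7). This proves $\mathbb E\ell\le\mathcal R_r$. ∎

## Appendix C Auxiliary results

**(F1) Gaussian isoperimetry and concentration [14].** If $\mathcal A$ has standard Gaussian measure at least $1/4$, then $\mathbb P(\operatorname{dist}(N,\mathcal A)>1+t)\le e^{-t^2/2}$. A $1$-Lipschitz function of $N$ exceeds its mean by $t$ with probability at most $e^{-t^2/2}$.

**(F2) Extreme singular values [15].** For a standard Gaussian $a\times b$ matrix with $a\ge b$, all singular values lie in $[\sqrt a-\sqrt b-t,\ \sqrt a+\sqrt b+t]$ with probability at least $1-2e^{-t^2/2}$.

**(F3) Subspace perturbation.** Let $P_r(A)$ project onto the top $r$ right singular vectors of $A$. In both the operator and the Frobenius norm,
$$\|P_r(A)-P_r(A')\|\le\frac{C\|A-A'\|}{s_r(A')-s_{r+1}(A')} .$$
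Apply the Davis–Kahan theorem with Weyl's inequality, or [16, Theorem 2] for the Frobenius norm, to $\begin{pmatrix}0&A\\A^\top&0\end{pmatrix}$. The projector onto its top $r$ eigenvectors has lower right block $P_r(A)/2$.

**(F4) Hypercontractivity [17].** A polynomial $T$ of degree at most two in Gaussian variables satisfies $\mathbb ET^4\le81(\mathbb ET^2)^2$.

**(F5) Information inequalities.** The two error probabilities of a test between $\mathbb P$ and $\mathbb Q$ sum to at least $\frac12e^{-\mathrm{KL}(\mathbb P\|\mathbb Q)}$ [18]. If every fixed guess succeeds with prior probability at most $p_0$, then an estimator succeeds with probability at most $(I+\log2)/\log(1/p_0)$, where $I$ is the mutual information between parameter and data. This form of Fano's inequality follows by applying data processing to the indicator of success.
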